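\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[capitalise,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Ld}{{\mathcal L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hook}{{\lrcorner\,}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{Harmonic forms of prescribed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that on a closed oriented manifold of dimension $n\geqslant5$,
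  every non-zero cohomology class of degree $2\leqslant p\leqslant n-2$
  is represented, for a suitable smooth metric, by a harmonic form of
  constant length, or indeed of any given positive length. We also
  determine when this holds in dimension four. It follows that every
  closed oriented manifold with the real cohomology of $S^p\times S^q$,
  where $3\leqslant p\leqslant q$ and $p$ is odd, is geometrically formal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Harmonic forms exist in every cohomology class of a closed Riemannian
manifold, whereas parallel forms require a reduction of the holonomy
group. Harmonic forms of constant length lie between the two. They
include the fundamental forms of almost K\"ahler manifolds and the
harmonic forms of compact homogeneous spaces, and they govern the case of
equality in certain systolic inequalities \cite{BK}. Kotschick
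\cite{Kotschick} showed that they are unavoidable on a
\emph{geometrically formal} manifold, one that admits a metric for which
products of harmonic forms are harmonic: for such a metric, every
harmonic form has constant length.

In the cases that are best understood, asking for a single form of this
kind restricts the topology severely. In degrees $1$ and $n-1$, the
manifold must fibre over the circle, by Tischler's theorem
\cite{Tischler}. In degree $2$, a four-manifold with definite
intersection form must be symplectic \cite{Kotschick}. Further
restrictions, arising from several forms at once, were found by Nagy and
Vernicos \cite{NV} and by Grosjean and Nagy \cite{GN}.

Existence results have mostly come from fibrations, symplectic forms or
symmetry. Kotschick and Terzi\'c \cite{KT} proved that a compact
homogeneous space with the real cohomology of a product of two
odd-dimensional spheres is geometrically formal; here the group action
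supplies the constant length. Without such structure, it is already a
problem to keep a harmonic form from vanishing. Honda \cite{Honda}
described the zeros for generic metrics in degrees $1$ and $n-1$, and in
degree $2$ on four-manifolds.

This leaves the question of which classes of intermediate degree have a
harmonic representative of constant length for some metric. We answer it
in \cref{thm:main}: the symplectic obstruction in dimension four is the
only one. In particular, homogeneity can be dropped from the result of
Kotschick and Terzi\'c when both spheres have dimension at least three.

We perturb a harmonic form and its Hodge dual by terms divisible by $dh$,
for a function $h$, in such a way that they remain dual for another
metric. The new metrics oscillate rapidly across the level sets of $h$.
The idea of such oscillations comes from convex integration
\cite{Gromov}; the averaging rule that we use is the one for laminated
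materials \cite[Chapter 9]{Milton}, and the passage to exact solutions
adapts the two-scale expansions of \cite{BLP}.

\section{Hodge dual pairs}
\label{sec:pairs}

Let $V$ be an oriented Euclidean space of dimension $n=p+q$, where
$p,q\geqslant1$. Fix a unit covector $\nu$ with kernel $H$, oriented so
that $\vol=\nu\wedge\vol_H$, and write $\star$ for the Hodge operator of
$H$. Using the orthogonal splitting, we decompose a pair
$z=(\alpha,\beta)\in\Lambda^pV^*\oplus\Lambda^qV^*$ as
\begin{equation*}
  z=z_0+\nu\wedge z_1,\qquad z_0=(\alpha_0,\beta_0),\quad
  z_1=(\alpha_1,\beta_1),
\end{equation*}
where $\alpha_i,\beta_i$ are forms on $H$. Note that
\begin{equation}
  \label{eq:pairing}
  \alpha\wedge\beta
  =\nu\wedge\bigl(\alpha_1\wedge\beta_0+(-1)^p\alpha_0\wedge\beta_1\bigr)
\end{equation}
is bilinear in $z_0$ and $z_1$.

\subsection{Metrics adapted to a hyperplane}

Throughout, $G$ denotes a positive definite symmetric endomorphism of
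$H^*$, and $G_j=\Lambda^jG$. For $w>0$, let $g_{G,w}$ be the metric on
$V$ that keeps $H$ and $H^\perp$ orthogonal, induces $\ip{G\cdot,\cdot}$
on $H^*$, and has volume form $w\,\vol$. The original metric is
$g_{I,1}$, and
\begin{equation}
  \label{eq:scaling}
  t^{-1}g_{G,w}=g_{tG,\,t^{-n/2}w},\qquad t>0.
\end{equation}

\begin{lemma}
  \label{lem:star}
  The form $\beta$ is the Hodge dual of $\alpha$ for $g_{G,w}$ if and
  only if
  \begin{equation*}
    z_1=wS_G(z_0),\quad\text{where}\quad
    S_G(z_0)=\bigl(\star^{-1}G_q\beta_0,\ (-1)^p\star G_p\alpha_0\bigr).
  \end{equation*}
  In that case, the squared length of $\alpha$ for $g_{G,w}$ is
  \begin{equation*}
    P(G)=\ip{G_p\alpha_0,\alpha_0}+\ip{G_q\beta_0,\beta_0}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The new Hodge operator on $\Lambda^jH^*$ is
  $\star'=(\det G)^{-1/2}\star G_j$, and the new unit conormal is
  $\ell\nu$, with $\ell=w(\det G)^{1/2}$. Duality therefore means
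  \begin{equation*}
    \beta_0=\ell^{-1}\star'\alpha_1,\qquad
    \beta_1=(-1)^p\ell\star'\alpha_0.
  \end{equation*}
  Since $\star'\star'$ and $\star\star$ are multiplication by the same
  sign, the first equation is equivalent to
  $\alpha_1=w\star^{-1}G_q\beta_0$. For the last statement, note that
  $\nu\wedge\alpha_1$ has the same length as its dual $\beta_0$.
\end{proof}

Two features of \cref{lem:star} matter to us. The pair $z$ depends
affinely on $w$, and the length does not depend on $w$ at all.

\subsection{Varying the metric on the hyperplane}

Let $\cV_j\subset\operatorname{End}(\Lambda^jH^*)$ be the linear span of
all the $G_j$. By continuity it contains $\Pi_j=\Lambda^j\Pi$ for every
orthogonal projection $\Pi$ of rank $j$. Diagonalising $G$ gives
\begin{equation}
  \label{eq:diagonal}
  G_j=\sum_{\abs J=j}\lambda_J\,\Pi^J_j,
\end{equation}
where the $\Pi^J$ project onto the coordinate $j$-planes of an
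orthonormal eigenbasis, and the $\lambda_J$ are products of eigenvalues.

\begin{lemma}
  \label{lem:span}
  If $\gamma\in\Lambda^jH^*$ is non-zero, then the forms $G_j\gamma$ span
  $\Lambda^jH^*$.
\end{lemma}

\begin{proof}
  Suppose $\delta$ is orthogonal to all of them. Then
  $\ip{\Pi_j\gamma,\delta}=0$ for all $\Pi$ of rank $j$, which says that
  $\ip{\gamma,e}\ip{\delta,e}=0$ for all $e=e_1\wedge\dots\wedge e_j$.
  Both factors are polynomials in $e_1,\dots,e_j$, and the first is not
  zero. Hence $\delta=0$.
\end{proof}

Now suppose $p\neq q$, and put $k=\min(p,q)$ and $l=\max(p,q)$. Given
$z_0\neq0$ and $L>0$, set
\begin{equation*}
  \Sigma=\{G\colon P(G)=L^2\},\qquad
  \Phi(G)=(G_k,G_l)\in\cV_k\oplus\cV_l.
\end{equation*}
As $t\mapsto P(tG)$ increases from $0$ to $\infty$ with positive
derivative, each ray meets $\Sigma$ once, transversely.

\begin{lemma}
  \label{lem:cone}
  Let $t$ be defined by $tI\in\Sigma$. For all $b,\kappa>0$, the point
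  \begin{equation*}
    E=b\,(I,0)+\kappa\,\Phi(tI)
  \end{equation*}
  is interior to the convex cone in $\cV_k\oplus\cV_l$ generated by
  $\Phi(\Sigma)$.
\end{lemma}

\begin{proof}
  Let $\Psi=(\Psi_k,\Psi_l)$ be a linear functional that is non-negative
  on $\Phi(\Sigma)$, with $\Psi(E)\leqslant0$. By separation, it suffices
  to prove that $\Psi=0$.

  We first claim that $\Psi_k(\Pi_k)\geqslant0$ for every $\Pi$ of rank
  $k$. By continuity, we may assume that the image of $\Pi$ contains an
  element whose contraction with $z_0$ is non-zero. Then
  $P(I+r\Pi)\to\infty$ as $r\to\infty$, so the number $s_r$ defined by
  $s_r(I+r\Pi)\in\Sigma$ tends to zero. Since $\Pi$ has rank $k$, we have
  $r^{-k}(I+r\Pi)_k\to\Pi_k$, whilst $r^{-k}(I+r\Pi)_l$ stays bounded.
  Therefore
  \begin{equation*}
    (s_rr)^{-k}\,\Phi\bigl(s_r(I+r\Pi)\bigr)\longrightarrow(\Pi_k,0),
  \end{equation*}
  and the claim follows.

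  Applying \eqref{eq:diagonal} to the identity gives
  $\Psi_k(I)\geqslant0$. Both terms of $\Psi(E)$ are thus non-negative,
  and so both vanish. The orthonormal basis being arbitrary,
  $\Psi_k(I)=0$ forces $\Psi_k(\Pi_k)=0$ for all $\Pi$ of rank $k$, and
  then $\Psi_k=0$ by \eqref{eq:diagonal}. It follows that $\Psi_l(I)=0$
  and that $\Psi_l(G_l)\geqslant0$ on $\Sigma$. By homogeneity the
  inequality holds for all $G$, and hence for projections of rank $l$.
  The same argument now gives $\Psi_l=0$.
\end{proof}

\section{Non-linear Hodge equations}
\label{sec:laws}

From now on, $M$ is a closed, connected, oriented $n$-manifold with a
background metric $g$. By a \emph{law} we mean a smooth fibre-preserving
map $A$ from an open subset of $\Lambda^pT^*M$ to $\Lambda^qT^*M$ whose
fibre derivative $A'$ is \emph{positive}, in the sense that
$\gamma\wedge A'\gamma>0$ for $\gamma\neq0$. A \emph{solution} of $A$ is
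a smooth closed $p$-form $\alpha$, with values in the domain of $A$, such
that $A(\alpha)$ is closed.

The basic example is $A_g=*_g$. For a second one, let $L$ be a smooth
positive function and put
\begin{equation*}
  A_{g,L}(\alpha)=\bigl(\abs\alpha_g/L\bigr)^{(q-p)/p}*_g\alpha,
  \qquad\alpha\neq0.
\end{equation*}
Up to a positive factor, $*_g^{-1}A_{g,L}'$ is symmetric with eigenvalues
$1$ and $q/p$, so this is a law. It sends $\alpha$ to its Hodge dual for
the metric
\begin{equation}
  \label{eq:conformal}
  \bigl(\abs\alpha_g/L\bigr)^{2/p}g.
\end{equation}
A solution of $A_{g,L}$ is therefore harmonic, and of length $L$, for
\eqref{eq:conformal}. Eells and Ferreira \cite{EF} absorb a non-linearity
into a conformal factor in the same way for harmonic maps.

\subsection{Correcting approximate solutions}

We shall need an implicit function theorem that tolerates rapidly varying
coefficients. Fix an integer $s>n/2+1$, and write $\norm\cdot_j$ for the
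Sobolev $H^j$ norm.

\begin{lemma}
  \label{lem:ift}
  \textup{(i)} Let $B\colon\Lambda^pT^*M\to\Lambda^qT^*M$ be a positive
  linear bundle map. For each smooth $q$-form $e$, there is a unique
  smooth exact form $u=\cR_Be$ such that $Bu+e$ is closed.

  \textup{(ii)} Consider sequences of laws $A_i$, closed forms
  $\alpha^i,\beta^i$ and numbers $N_i\geqslant1$. Suppose that the maps
  $u\mapsto A_i(\alpha^i+u)$ are defined on a fixed disc bundle, where
  they have $C^j$ norm $O(N_i^j)$ for each $j$, and that the
  $A_i'(\alpha^i)$ are uniformly positive. If
  \begin{equation*}
    N_i^{3s+3}\,\norm{A_i(\alpha^i)-\beta^i}_s\longrightarrow0,
  \end{equation*}
  then for large $i$ the law $A_i$ has a solution $\alpha^i+u^i$, where
  $u^i$ is exact and tends to zero uniformly.
\end{lemma}

\begin{proof}
  The form $Bu+e$ is closed if and only if $\int v\wedge(Bu+e)=0$ for all
  exact $v$. The Lax--Milgram lemma provides a unique exact $L^2$
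  solution, with $\norm u_0\leqslant C\norm e_0$ for a constant that
  depends only on the positivity of $B$. For any vector field $X$, the
  form $\Ld_Xu$ is exact and $B\Ld_Xu+(\Ld_XB)u+\Ld_Xe$ is closed. Taking
  difference quotients along flows and iterating, we see that $u$ is
  smooth. Moreover, if $\norm B_{C^j}=O(N^j)$ for all $j$, then
  \begin{equation*}
    \norm u_j\leqslant
    C_j\Bigl(\norm e_j+\sum_{r<j}N^{j-r}\norm u_r\Bigr),
    \quad\text{whence}\quad
    \norm{\cR_Be}_s\leqslant CN^s\norm e_s.
  \end{equation*}

  For (ii), we omit the index and set $B=A'(\alpha)$ and
  $e=A(\alpha)-\beta$. The equation to be solved is
  \begin{equation*}
    u=\cR_B\bigl(e+Q(u)\bigr),\qquad Q(u)=A(\alpha+u)-A(\alpha)-Bu.
  \end{equation*}
  On a ball of small radius $\rho$ in $H^s$, the map $Q$ has Lipschitz
  constant $O(N^{s+3}\rho)$. With $\rho=2CN^s\norm e_s$, we have
  $N^{2s+3}\rho\to0$, so the contraction principle gives an exact
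  solution in this ball. Write it as $u=d\gamma$ with $d^*\gamma=0$. Then
  $\gamma$ has H\"older continuous second derivatives and satisfies the
  elliptic system
  $d^*\bigl(*^{-1}A(\alpha+d\gamma)\bigr)+dd^*\gamma=0$, so it is smooth.
\end{proof}

In particular, taking $N_i=1$, we see that a solution persists in its
cohomology class under small smooth perturbations of the law.

\subsection{Oscillating laws}

Fix a smooth function $h$ on $M$. On the open set $U=\{dh\neq0\}$ we
apply the notation of \cref{sec:pairs} with $\nu=dh/\abs{dh}$.

Call a subspace of $\Lambda^p\oplus\Lambda^q$ \emph{positive} if it has
half the total dimension and $\alpha\wedge\beta$ is positive definite on
it. Such a subspace is complementary to both of the null subspaces
$\{\alpha=0\}$ and $\{z_0=0\}$. It can therefore be written either as
$\beta=B\alpha$ with $B$ positive, or as $z_1=Tz_0$. The second
description has the following advantage, which is immediate from
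\eqref{eq:pairing}:
\begin{equation}
  \label{eq:convex}
  \text{the maps $T$ that define positive subspaces form a convex cone.}
\end{equation}

A \emph{loop} of forms, laws or metrics will mean a smooth family,
parametrised by $\theta\in\bR/\bZ$, that is independent of $\theta$
outside some compact subset of $U$. A loop of pairs $\hat z$ is
\emph{admissible} if $\hat z_0$ is independent of $\theta$ on $U$, and
the mean $\bar z=\int\hat z\,d\theta$ is a pair of closed forms.

\begin{lemma}
  \label{lem:two-scale}
  Let $A_\theta$ be a loop of laws and $\hat z=(\hat\alpha,\hat\beta)$ an
  admissible loop with $\hat\beta=A_\theta(\hat\alpha)$. For all large
  $N$, the law obtained from $A_\theta$ by substituting $\theta=Nh(x)$
  has a solution cohomologous to $\bar\alpha$. It differs from
  $\hat\alpha(x,Nh(x))$ by a term that tends to zero uniformly as
  $N\to\infty$.
\end{lemma}

\begin{proof}
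  Any admissible loop can be written as
  $\hat y=\bar y+dh\wedge\partial_\theta\phi$, where $\phi$ is a loop
  with compact support in $U$. Put $\hat y^\sharp=\hat y+N^{-1}d\phi$,
  the derivative being taken with $\theta$ fixed. Upon substituting
  $\theta=Nh$, this becomes
  \begin{equation*}
    \bar y+N^{-1}d\bigl(\phi(x,Nh(x))\bigr),
  \end{equation*}
  a pair of closed forms cohomologous to $\bar y$.

  Let $B_\theta=A'_\theta(\hat\alpha)$. We claim that for every loop $e$
  of $q$-forms there is an admissible $\hat y=(u,v)$, with $\bar u$
  exact, such that
  \begin{equation}
    \label{eq:corrector}
    v=B_\theta u+e.
  \end{equation}
  On $U$, rewrite \eqref{eq:corrector} as
  $\hat y_1=T_\theta\hat y_0+c_\theta$. By \eqref{eq:convex}, the
  averaged equation $\bar y_1=\bar T\bar y_0+\bar c$ takes the form
  $\bar v=\widetilde B\bar u+\tilde e$ with $\widetilde B$ positive.
  Outside a compact subset of $U$ it coincides with \eqref{eq:corrector},
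  so it extends to $M$. By \cref{lem:ift}(i), it has a solution with
  $\bar u$ exact and $\bar v$ closed. Setting $\hat y_0=\bar y_0$ and
  $\hat y_1=T_\theta\bar y_0+c_\theta$ proves the claim.

  Start with the pair $(\alpha,\beta)=\hat z^\sharp$. Its error
  $A_\theta(\alpha)-\beta$ is smooth in $(x,\theta,N^{-1})$ and vanishes
  at $N^{-1}=0$. If the error is $N^{-j}e+O(N^{-j-1})$ with
  $j\geqslant1$, solve \eqref{eq:corrector} and add
  $N^{-j}\hat y^\sharp$ to the pair. The new error is $O(N^{-j-1})$.
  After finitely many steps it is $O(N^{-4s-4})$, together with all its
  derivatives in $(x,\theta)$.

  Now substitute $\theta=Nh$. We obtain closed forms, the first of them
  cohomologous to $\bar\alpha$, whose error has $H^s$ norm
  $O(N^{-3s-4})$. The result follows from \cref{lem:ift}(ii).
\end{proof}

\section{Layered perturbations}
\label{sec:layers}

We keep $g$ and $h$ as above. Over $U$, \cref{lem:star} describes the
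graph of the Hodge operator of $g_{G,w}$ as $z_1=wS_G(z_0)$. By
\eqref{eq:scaling} and \eqref{eq:conformal}, the graph of
$A_{g_{G,w},L}$ is likewise given by $z_1=wS^L_G(z_0)$ with $z_0\neq0$,
where
\begin{equation}
  \label{eq:SL}
  S^L_G(z_0)=t^{-n/2}S_{tG}(z_0),
  \quad\text{with $t$ determined by}\quad P(tG)=L^2.
\end{equation}
Since both equations are linear in $w$, it makes sense to superpose
several of them.

A \emph{mixture} consists of smooth fields $G^0,\dots,G^m$ of positive
definite endomorphisms over $U$, and smooth weights $w_0>0$ and
$w_1,\dots,w_m\geqslant0$, such that
\begin{equation*}
  G^0=I,\qquad w_0=1,\qquad w_1=\dots=w_m=0
\end{equation*}
outside a compact set $K\subset U$. The following result allows us to
treat a mixture as though it were a metric.

\begin{proposition}
  \label{prop:mixing}
  Consider a mixture and a pair $z=(\alpha,\beta)$ of closed forms on
  $M$, with $\alpha$ nowhere zero.

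  \textup{(i)} Suppose that $z_1=\sum w_jS_{G^j}(z_0)$ on $U$, and that
  $\beta=A_g(\alpha)$ outside $K$. Then there is a metric for which the
  harmonic representative of $[\alpha]$ is nowhere zero.

  \textup{(ii)} Suppose that $z_0\neq0$ and
  $z_1=\sum w_jS^L_{G^j}(z_0)$ on $U$, and that $\beta=A_{g,L}(\alpha)$
  outside $K$. Then there is a metric for which the harmonic
  representative of $[\alpha]$ has length $L$.
\end{proposition}

\begin{proof}
  We treat the two cases together, writing $S$ for $S^L$ in the second.
  In both, $z_0$ is nowhere zero on $U$.

  On $\bR/\bZ$, choose smooth functions $b_0,\dots,b_m\geqslant0$ of
  integral one, and $\psi_0,\dots,\psi_m$ with values in $[0,1]$ and
  disjoint supports, such that $\psi_j=1$ on $\supp b_j$. Choose cut-off
  functions $\chi,\chi'$ with compact support in $U$, such that $\chi=1$
  on $K$ and $\chi'=1$ on $\supp\chi$. For $\varepsilon>0$, put
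  \begin{equation*}
    G_\theta=I+\chi\sum_j\psi_j(\theta)(G^j-I),\qquad
    w_\theta=1-\chi'+\chi'\Bigl(\varepsilon+\sum_jw_jb_j(\theta)\Bigr).
  \end{equation*}
  Then $g_\theta=g_{G_\theta,w_\theta}$, extended by $g$, is a loop of
  metrics on $M$, and
  \begin{equation}
    \label{eq:mean}
    \int w_\theta S_{G_\theta}\,d\theta
    =\sum_jw_jS_{G^j}+\varepsilon\chi'\int S_{G_\theta}\,d\theta.
  \end{equation}

  Denote the right-hand side by $\bar S_\varepsilon$. By
  \eqref{eq:convex}, the graph $z_1=\bar S_\varepsilon(z_0)$ has positive
  tangent spaces in each fibre, even for $\varepsilon=0$. Near the given
  section $z$, and for small $\varepsilon$, it is therefore the graph of
  a law $A^\varepsilon$ that depends smoothly on $\varepsilon$. This law
  agrees with $A_g$ or $A_{g,L}$ outside $\supp\chi'$, and so extends to
  $M$. By hypothesis $\alpha$ is a solution of $A^0$. For small
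  $\varepsilon>0$, \cref{lem:ift}(ii) gives a cohomologous solution
  $\alpha^\varepsilon$ of $A^\varepsilon$, with
  $z^\varepsilon=(\alpha^\varepsilon,A^\varepsilon(\alpha^\varepsilon))$
  uniformly close to $z$.

  Fix such an $\varepsilon$, and define
  \begin{equation*}
    \hat z=z^\varepsilon_0
    +\nu\wedge w_\theta S_{G_\theta}(z^\varepsilon_0)
  \end{equation*}
  on $U$, and $\hat z=z^\varepsilon$ elsewhere. By \eqref{eq:mean}, this
  is an admissible loop with mean $z^\varepsilon$. It lies on the graph
  of $A_{g_\theta}$ or $A_{g_\theta,L}$, and $\hat\alpha$ is nowhere
  zero. \Cref{lem:two-scale} now gives a nowhere zero solution of
  $A_{g'}$ or $A_{g',L}$ in the class $[\alpha]$, where $g'$ is obtained
  from $g_\theta$ by substituting $\theta=Nh$. In the second case, it
  remains only to make the conformal change \eqref{eq:conformal}.
\end{proof}

\section{New harmonic forms of constant length}
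\label{sec:main}

We use \cref{prop:mixing} twice, first to remove the zeros of a harmonic
form, and then to adjust its length. Recall that the zero set of a
non-trivial harmonic form is nowhere dense \cite{AKS}.

\subsection{Removing the zeros}

The next argument follows Honda \cite{Honda} in exploiting the
singularity of the Green kernel, and its four-dimensional case is
essentially his. Varying a mixture instead of a metric gives enough
directions in every intermediate degree, however degenerate the zeros may
be.

\begin{proposition}
  \label{prop:zeros}
  Let $2\leqslant p\leqslant n-2$ and let $a\in H^p(M,\bR)$ be non-zero.
  If $n=4$, assume that the intersection form is indefinite. Then there
  is a metric for which the harmonic representative of $a$ is nowhere
  zero.
\end{proposition}

\begin{proof}
  Let $\alpha$ be the harmonic representative for a metric $g$, let $Z$
  be its zero set, and put $\beta=*\alpha$.

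  When $n=4$, we first arrange that neither of the harmonic forms
  $\alpha^\pm=\frac12(\alpha\pm\beta)$ is identically zero. Suppose, say,
  that $\alpha^-=0$, and take a non-zero anti-self-dual harmonic form
  $\gamma$. Deform the conformal structure so that $\Lambda^+$ becomes
  the graph of $t\ip{\alpha,\cdot}\gamma$. If the representative of $a$
  remained self-dual, its derivative at $t=0$ would be an exact form with
  anti-self-dual part $\abs\alpha^2\gamma$. Pairing with $\gamma$ would
  give $\int\abs\alpha^2\abs\gamma^2=0$, which is false. So a small
  deformation has the desired effect.

  \smallskip\noindent\emph{Choice of $h$.}
  At a point where $\alpha\neq0$, both $\xi\wedge\alpha$ and
  $\xi\wedge\beta$ are non-zero for an open dense set of covectors $\xi$.
  When $n=4$ and $\alpha^\pm\neq0$, they are even linearly independent.
  Indeed, $\alpha^\pm$ define commuting complex structures $J^\pm$, and
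  dependence means that $\xi$ is an eigenvector of $J^+J^-\neq\pm I$.
  Morse functions with no critical point in $Z$ form a non-empty open
  set. By Baire's theorem, one of them, $h$, has the above property with
  $\xi=dh$ at all points of a dense set $D$. In particular $Z\subset U$.

  For $y\in D$, the $p$-forms
  \begin{equation*}
    \sigma_G=G_p\alpha_0-\nu\wedge\star^{-1}G_q\beta_0
  \end{equation*}
  at $y$ span a space of dimension at least $n+1$. For $n\geqslant5$ this
  follows from \cref{lem:span}, since
  \begin{equation*}
    \binom{n-1}{\min(p,q)}\geqslant\binom{n-1}2\geqslant n+1.
  \end{equation*}
  For $n=4$, the space $\cV_2$ consists of all symmetric endomorphisms of
  the $3$-dimensional space $\Lambda^2H^*$. Their values on the two
  independent vectors $\alpha_0,\beta_0$ fill a space of dimension $5$.

  \smallskip\noindent\emph{The first variation.}
  Given fields $G^1,\dots,G^m$ and smooth functions $f_j\geqslant0$ with
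  compact support in $U$, consider the equation
  \begin{equation}
    \label{eq:family}
    z_1=S_I(z_0)+\sum_{j=1}^m\tau_jf_jS_{G^j}(z_0).
  \end{equation}
  For all small $\tau\in\bR^m$ it defines a linear law on $M$. By
  \cref{lem:ift}(i), this law has a unique solution $\alpha(\tau)$ in the
  class $a$. It depends smoothly on $\tau$, and $\alpha(0)=\alpha$.
  Differentiating \eqref{eq:family} with respect to $\tau_j$ at zero, and
  using \cref{lem:star}, we get
  $\dot\beta=*(\dot\alpha+f_j\sigma_{G^j})$. As $\dot\alpha$ is exact and
  $\dot\beta$ is closed,
  \begin{equation}
    \label{eq:variation}
    \dot\alpha=-\mathsf P(f_j\sigma_{G^j}),
  \end{equation}
  where $\mathsf P=dd^*\Delta^{-1}$ is the orthogonal projection onto
  exact forms.

  The kernel of $\mathsf P$ is smooth off the diagonal. Its leading
  singularity is obtained by applying $dd^*$ to the Euclidean fundamental
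  solution of $\Delta$. In normal coordinates centred at $x$, this gives
  \begin{equation*}
    \mathsf P(x,y)\gamma=c\,\abs y^{-n}
    \bigl(n\,\hat y\wedge(\hat y\hook\gamma)-p\gamma\bigr)
    +O\bigl(\abs y^{1-n}\abs\gamma\bigr),
  \end{equation*}
  with $c\neq0$ and $\hat y=y/\abs y$. The operator in brackets has
  eigenvalues $q$ and $-p$, so $\mathsf P(x,y)$ is invertible for
  $y\neq x$ close to $x$.

  \smallskip\noindent\emph{Conclusion.}
  Given $x\in Z$, choose such a $y$ in $D$, and $n+1$ fields $G^j$ for
  which the $\sigma_{G^j}$ are independent at $y$. If the $f_j$
  approximate the delta function at $y$, then the variations
  \eqref{eq:variation} are independent at $x$, and hence near $x$. Since
  $Z$ is compact, finitely many such choices yield a single family
  \eqref{eq:family} for which $\partial\alpha/\partial\tau$ has rank at
  least $n+1$ near $Z\times\{0\}$.

  For small $\tau$, all zeros of $\alpha(\tau)$ lie near $Z$. The set of
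  such pairs $(x,\tau)$ with $\alpha(\tau)_x=0$ is thus locally contained
  in submanifolds of $M\times\bR^m$ of dimension $m-1$, and its
  projection to $\bR^m$ has measure zero. We can therefore choose $\tau$,
  with all $\tau_j>0$, so that $\alpha(\tau)$ has no zeros. Now apply
  \cref{prop:mixing}(i).
\end{proof}

\subsection{Raising the length}

In the middle degree, a conformal change does the rest. In other degrees
it would destroy harmonicity, and we appeal to \cref{lem:cone} instead.

\begin{proposition}
  \label{prop:raising}
  Let $p\neq q$, and let $\alpha$ be a harmonic $p$-form of length
  $L_0>0$ for $g$. For every smooth function $L\geqslant L_0$, there is a
  metric for which the harmonic representative of $[\alpha]$ has length
  $L$.
\end{proposition}

\begin{proof}
  Assume first that there is a function $h$ with no critical points on
  $K=\supp(L-L_0)$. Put $z=(\alpha,*\alpha)$. Over $U$ we have
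  $P(I)=L_0^2$, so $z_0\neq0$. Let $\Sigma$ be defined by $z_0$ and $L$
  as in \cref{sec:pairs}. The function $t$ determined by $tI\in\Sigma$ is
  smooth, satisfies $t\geqslant1$, and equals $1$ outside $K$. Choose a
  constant $\kappa>0$ so small that
  \begin{equation*}
    w_0=t^{-l}-\kappa(t-1)
  \end{equation*}
  is positive, and set $b=t^{k-l}(1+t+\dots+t^{l-k-1})$. Then
  $(t-1)b=1-t^{k-l}$, so that $E=b\,(I,0)+\kappa\,\Phi(tI)$ satisfies
  \begin{equation}
    \label{eq:split}
    w_0\Phi(tI)+(t-1)E=(I,I).
  \end{equation}

  By \cref{lem:cone}, at any point of $K$ we can write
  $E=\sum u_j\Phi(G^j)$, with finitely many $G^j\in\Sigma$ whose images
  span $\cV_k\oplus\cV_l$, and with all $u_j>0$. Extend the $G^j$ to
  positive definite fields over $U$, rescaled to lie in $\Sigma$. The
  spanning property lets us extend the $u_j$ to smooth positive solutions
  of the same linear equation near the point. A partition of unity then
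  gives finitely many sections $G^1,\dots,G^m$ of $\Sigma$, and smooth
  functions $u_j\geqslant0$, with $E=\sum u_j\Phi(G^j)$ throughout $K$.

  Put $G^0=tI$, and $w_j=(t-1)u_j$ for $j\geqslant1$. This is a mixture,
  and \eqref{eq:split} says that $\sum w_jG^j_p=I$ and $\sum w_jG^j_q=I$.
  As every $G^j$ lies in $\Sigma$, \eqref{eq:SL} gives
  \begin{equation*}
    \sum_jw_jS^L_{G^j}(z_0)=\sum_jw_jS_{G^j}(z_0)=S_I(z_0)=z_1.
  \end{equation*}
  Outside $K$ we have $*\alpha=A_{g,L}(\alpha)$, so
  \cref{prop:mixing}(ii) applies.

  In general, take Morse functions $h_1,h_2$ with disjoint critical sets.
  Let $\chi\colon M\to[0,1]$ be a smooth function equal to $0$ near the
  critical points of $h_1$, and to $1$ near those of $h_2$. Use $h_1$ to
  pass from $L_0$ to $L_0+\chi(L-L_0)$, and then $h_2$ to reach $L$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $M$ be a closed, connected, oriented $n$-manifold, let
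  $a\in H^p(M,\bR)$ be non-zero with $2\leqslant p\leqslant n-2$, and let
  $L$ be a smooth positive function. There is a smooth metric for which
  the harmonic representative of $a$ has length $L$ if and only if one of
  the following holds:
  \begin{enumerate}
  \item[\textup{(i)}] $n\geqslant5$;
  \item[\textup{(ii)}] $n=4$ and the intersection form is indefinite;
  \item[\textup{(iii)}] $n=4$ and $a$ contains a symplectic form.
  \end{enumerate}
\end{theorem}

\begin{proof}
  In each case there is a metric for which the harmonic representative is
  nowhere zero. For (i) and (ii) this is \cref{prop:zeros}, and for (iii)
  any compatible almost K\"ahler metric will do. If $p=q$, the conformal
  change \eqref{eq:conformal} preserves harmonicity and gives length $L$.
  If $p\neq q$, multiply the metric by a large constant, so that the
  length becomes smaller than $L$, and apply \cref{prop:raising}.

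  Conversely, on a four-manifold with definite intersection form, every
  harmonic $2$-form is self-dual or anti-self-dual. If it has no zeros,
  it is symplectic.
\end{proof}

\begin{remark}
  Take $L=1$. Any form $\alpha'$ in the class of the resulting harmonic
  form $\alpha$ satisfies
  $\int\abs{\alpha'}\vol\geqslant\int\alpha'\wedge*\alpha=\int\vol$. By
  H\"older's inequality, $\alpha$ minimises the $L^r$ norm in its class
  for all $1\leqslant r\leqslant\infty$ simultaneously.
\end{remark}

\section{Relations to geometric formality}

When the cohomology is small, one form of constant length suffices to
control all products of harmonic forms.

\begin{corollary}
  \label{cor:formal}
  A closed oriented manifold is geometrically formal if its real
  cohomology ring is either
  \begin{enumerate}
  \item[\textup{(i)}] that of $S^p\times S^q$, with $p$ odd and
    $3\leqslant p\leqslant q$, or
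  \item[\textup{(ii)}] $\bR[x]/(x^3)$, with $x$ of degree
    $p\geqslant4$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By \cref{thm:main}, there is a metric with a harmonic $p$-form $\alpha$
  of length one. In both cases the harmonic forms are spanned by $1$,
  $\alpha$, $*\alpha$ and $\vol=\alpha\wedge*\alpha$. In case (i),
  $\alpha\wedge\alpha=0$ because $p$ is odd, and $*\alpha\wedge*\alpha=0$
  because either $q=p$ or $2q>n$. In case (ii), $*\alpha=\pm\alpha$.
\end{proof}

For example, every closed $2$-connected $7$-manifold with $b_3=1$ is
geometrically formal. So is the connected sum of any of the manifolds in
\cref{cor:formal} with a homology sphere. By a theorem of Kervaire
\cite{Kervaire}, every finitely presented group $\pi$ with
$H_1(\pi,\bZ)=H_2(\pi,\bZ)=0$ is the fundamental group of a homology
sphere in each dimension at least five. Each such group is therefore the
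fundamental group of a geometrically formal manifold with the homology of
$S^3\times S^4$.

The lower bounds on $p$ are needed: for $p=1$ in (i), geometric formality
forces a fibration over the circle, and for $p=2$ in (ii), it forces a
symplectic structure. Our argument does not cover even $p$ in (i), where
one would also have to arrange $\alpha\wedge\alpha=0$. Nor does it
prescribe the pointwise inner products of several harmonic forms. Both
problems impose constraints that the single conformal factor in
\eqref{eq:conformal} cannot absorb.

\end{document}
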